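# Fubini theorems for Hausdorff measure and packing dimension modulo Γ-null sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Héra, Keleti and Máthé proved a Fubini theorem for Hausdorff dimension over Ahlfors–David regular base sets, modulo sets that are null on every Lipschitz graph. We prove its endpoint form, a Fubini theorem for Hausdorff *measure*. We also obtain the packing dimension analogue and the sharp bound for Hölder graphs. We then determine exactly which Borel base sets admit the dimension theorem and which admit the measure theorem. Finally, using the Kakeya estimate of Wang and Zahl, we prove the Héra–Keleti–Máthé conjecture on unions of affine subspaces in codimension two.

## 1. Introduction

For $E\subset\mathbb R^k\times\mathbb R^n$ write $E_t=\{x:(t,x)\in E\}$, and let $\operatorname{proj}E$ be the projection of $E$ to $\mathbb R^k$. Hausdorff measure $\mathcal H^s$ is defined with the gauge $(\operatorname{diam})^s$, and $\mathcal P^s$ is packing measure. The symbol $\operatorname{Dim}$ stands for either Hausdorff dimension $\dim_H$ or packing dimension $\dim_P$, the same one throughout a statement. Balls $B(t,r)$ are closed.

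Let $\mu$ be a measure on $\mathbb R^k$. A set $G$ is *$\mu$-null on the graph of* $f:\mathbb R^k\to\mathbb R^n$ if $\mu\{t:(t,f(t))\in G\}=0$. It is *$(\mu,\gamma)$-null* if this holds for every $\gamma$-Hölder $f$. It is *$\Gamma_\alpha$-null* if it is $(\mathcal H^\alpha,1)$-null.

### Previous results

Eilenberg's inequality [Fe, 2.10.25] says that for every set $E$,
$$\int^*\mathcal H^\beta(E_t)\,d\mathcal H^\alpha(t)\le \mathcal H^{\alpha+\beta}(E).\tag{1}$$
It has no direct converse, since the graph of a continuous function can have full dimension. To my knowledge, the best converse known for general Borel sets is the following.

**Theorem (Héra–Keleti–Máthé [HKM]).** *Let $T\subset\mathbb R^k$ be Ahlfors–David $\alpha$-regular, and let $E\subset T\times\mathbb R^n$ be Borel with $\mathcal H^\alpha(\operatorname{proj}E)>0$. Then there is a $\Gamma_\alpha$-null Borel set $G\subset E$ with*
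$$\dim_H(E\setminus G)=\alpha+\operatorname*{ess\,sup}_t\dim_HE_t .\tag{2}$$

The essential supremum refers to $\mathcal H^\alpha$. Their statement also covers the degenerate case of an $\mathcal H^\alpha$-null projection of dimension $\alpha$, in which $E$ itself is $\Gamma_\alpha$-null.

The proof in [HKM] loses an $\varepsilon$ in the exponent, so it gives no bound on the measure at the critical dimension. An example there shows that regularity cannot be weakened to $0<\mathcal H^\alpha(T)<\infty$. For Cartesian products, upper bounds involving the packing dimension or packing measure of one factor are classical [Tr, Ho].

### New results

For a Radon measure $\mu$ put
$$\Theta^\alpha_\mu(t)=\liminf_{r\to0}r^{-\alpha}\mu(B(t,r)).$$
For $\alpha>0$, $\beta\ge0$ and $0<\gamma\le1$ put
$$\Phi_\gamma=\min\{\alpha/\gamma+\beta,\ \ \alpha+\gamma\beta+(1-\gamma)n\}.$$
In the Lipschitz case, $\Phi_1=\alpha+\beta$.

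**Theorem 1.** *Let $\mu$ be a Radon measure on $\mathbb R^k$ and let $E\subset\mathbb R^k\times\mathbb R^n$ be analytic.*

*(a) Suppose that $\Theta^\alpha_\mu(t)>0$ and $\mathcal H^\beta(E_t)=0$ for $\mu$-a.e. $t$. Then there is a Borel set $N$ such that $\mathcal H^{\Phi_\gamma}(N)=0$ and $E\setminus N$ is $(\mu,\gamma)$-null.*

*(b) Suppose that $\mu$ is carried by a set of packing dimension at most $\alpha$, and that $\operatorname{Dim}E_t\le\beta$ for $\mu$-a.e. $t$. Then there is a Borel set $N$ such that $\operatorname{Dim}N\le\Phi_\gamma$ and $E\setminus N$ is $(\mu,\gamma)$-null.*

*(c) The exponent is sharp. Let $\beta\le n$, and let $\mu\ne0$ have compact support and satisfy $\mu(B(t,r))\le Cr^\alpha$ for all $t,r$. Then there is a $\sigma$-compact $E$ with $\dim_PE_t\le\beta$ for all $t$, such that $\dim_HN\ge\Phi_\gamma$ whenever $N$ is Borel and $E\setminus N$ is $(\mu,\gamma)$-null.*

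The next theorem reverses (1).

**Theorem 2.** *Let $\mu$ be a Radon measure with $\Theta^\alpha_\mu\ge a>0$ a.e., and let $E$ be Borel with $\mathcal H^\beta(E_t)<\infty$ for $\mu$-a.e. $t$. For every $L\ge0$ there is a Borel set $G_L\subset E$, $\mu$-null on all $L$-Lipschitz graphs, such that every Borel set $S\subset E\setminus G_L$ satisfies*
$$\mathcal H^{\alpha+\beta}(S)\le \frac{8^{\alpha+\beta}(1+L)^\alpha}{a}\int\mathcal H^\beta(S_t)\,d\mu(t).$$

A line of slope $L$ shows that the constant must depend on $L$.

**Corollary (Fubini formula).** *Let $T$ be Ahlfors–David $\alpha$-regular, and let $E\subset T\times\mathbb R^n$ be Borel with $\mathcal H^\beta(E_t)<\infty$ for $\mathcal H^\alpha$-a.e. $t$. There is a $\Gamma_\alpha$-null Borel set $G$ such that $E\setminus G$ has $\sigma$-finite $\mathcal H^{\alpha+\beta}$-measure. Moreover, for some Borel function $J:E\setminus G\to(0,1]$,*
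$$\int_SJ\,d\mathcal H^{\alpha+\beta}=\int\mathcal H^\beta(S_t)\,d\mathcal H^\alpha(t)\qquad\text{for all Borel }S\subset E\setminus G .$$

This follows by taking $G=\bigcap_{L\in\mathbb N}G_L$ and applying (1) and the Radon–Nikodym theorem. These results go beyond [HKM] already for Lebesgue measure on $T=\mathbb R^k$.

Next we identify the exact hypotheses on the base.

**Theorem 3.** *Let $T\subset\mathbb R^k$ be Borel with $\dim_HT=\alpha>0$ and $\mathcal H^\alpha(T)>0$. Below, $E$ ranges over the Borel subsets of $T\times\mathbb R^n$ for all $n\geq 1$, and $G$ denotes a $\Gamma_\alpha$-null Borel subset of $E$.*

*The following are equivalent.*

- *(A1) Every $E$ with $\mathcal H^\alpha(\operatorname{proj}E)>0$ satisfies (2) for some $G$.*
- *(A2) $\mathcal H^\alpha|_T$ is $\sigma$-finite, and $T$ is the union of an $\mathcal H^\alpha$-null set and a set of packing dimension $\alpha$.*

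*Under (A2), statement (A1) also holds with $\dim_P$ on both sides of (2).*

*The following are also equivalent.*

- *(B1) For all $\beta$ and $E$: if $\mathcal H^\beta(E_t)=0$ a.e., then $\mathcal H^{\alpha+\beta}(E\setminus G)=0$ for some $G$.*
- *(B2) For all $\beta$ and $E$: if $\mathcal H^\beta(E_t)<\infty$ a.e., then $E\setminus G$ has $\sigma$-finite $\mathcal H^{\alpha+\beta}$-measure for some $G$.*
- *(B3) $T$ is the union of an $\mathcal H^\alpha$-null set and a set of $\sigma$-finite $\mathcal P^\alpha$-measure.*

*When (A2) or (B3) fails, there is a compact counterexample $E$ with $n=1$.*

Finally, [HKM] conjectures that no set needs to be removed when $E$ is a Borel union of non-vertical $k$-planes. They prove this when $\dim_HE<k+1$. We prove a stronger statement in codimension at most two.

**Theorem 4.** *Let $k\ge1$ and $n\le2$. If $E\subset\mathbb R^k\times\mathbb R^n$ is a nonempty analytic union of graphs of affine maps, then $\operatorname{Dim}E=k+\operatorname{Dim}E_t$ for Lebesgue-a.e. $t$.*

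The deep input for Theorem 4 is the Wang–Zahl estimate [WZ], which is used nowhere else. The conjecture for $n\ge3$ is not settled here.

Thickening covers of the sections into cylinders is an idea from [HKM]. We avoid the loss of $\varepsilon$ by averaging all the cylinders with weights.

## 2. Standard facts

**(F1)** Let $\mu$ be Radon on $\mathbb R^k$. Vitali's covering theorem holds for $\mu$, and $\Theta^k_\mu>0$ $\mu$-a.e. For measurable $F$ we have $\mu(F\cap B(t,r))/\mu(B(t,r))\to1$ at a.e. $t\in F$ [Ma, 2.8, 2.12, 2.14]. In particular,
$$\liminf_{r\to0}r^{-\alpha}\mu(F\cap B(t,r))=\Theta^\alpha_\mu(t)\quad\text{for a.e. }t\in F.\tag{3}$$

**(F2)** Let $\nu$ be Radon [Ma, 6.9, 6.11].

- If $\limsup_{r\to0}r^{-s}\nu(B(z,r))\ge\kappa>0$ on $A$, then $\mathcal H^s(A)\le2^s\nu(A)/\kappa$.
- If this upper limit is $0$ on $A$ and $A$ has $\sigma$-finite $\mathcal H^s$-measure, then $\nu(A)=0$.
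- $\Theta^s_\nu>0$ a.e. if and only if $\nu$ is carried by a set of $\sigma$-finite $\mathcal P^s$-measure.

Hence $\nu$ is carried by a set of packing dimension at most $\alpha$ if and only if $\Theta^\tau_\nu>0$ a.e. for every $\tau>\alpha$.

**(F3)** For analytic $E$, the function $t\mapsto\mathcal H^\beta(E_t)$ is universally measurable ([De]; see also [MM, §6]).

**(F4)** A Borel set of infinite $\mathcal H^s$-measure has a compact subset of positive finite measure (Besicovitch and Davies, see [Ma, Ch. 8]). The same holds for $\mathcal P^s$ [JP].

**(F5)** For every $E$, we have $\operatorname{Dim}E_t\le\max\{0,\operatorname{Dim}E-\alpha\}$ for $\mathcal H^\alpha$-a.e. $t$.

For $\dim_H$, (F5) follows from (1). For $\dim_P$, it suffices to consider a set meeting $O(\delta^{-s})$ dyadic $\delta$-cubes for each dyadic $\delta\le 1$. Let $b>\max\{0,s-\alpha\}$. Only $O(\delta^{b-s})$ dyadic $\delta$-cubes of $\mathbb R^k$ have more than $\delta^{-b}$ of these cubes above them. The limsup of these exceptional base cubes is $\mathcal H^\alpha$-null, and all other sections have upper box dimension at most $b$.

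## 3. Choosing covers measurably

Write $\ell(D)$ for the side length of a half-open dyadic cube $D$. The following lemma replaces the absoluteness argument of [HKM] by a capacity argument in the manner of Choquet and Dellacherie.

**Lemma 5.** *Let $\mu$ be finite, $\beta>0$, and let $E\subset\mathbb R^k\times[0,1)^n$ be analytic with $\mathcal H^\beta(E_t)=0$ a.e. For every $\varepsilon>0$ there are Borel sets $A_D\subset\mathbb R^k$, indexed by the dyadic cubes $D\subset[0,1)^n$, with*
$$E\subset\bigcup_DA_D\times D,\qquad\sum_D\mu(A_D)\ell(D)^\beta<\varepsilon .$$

*Proof.* Embed $[0,1)^n$ by the natural Borel injection into the compact space $\Sigma$ of branches of the dyadic tree. Cubes then correspond to clopen subsets of $\Sigma$, and $E$ remains analytic. For a family $\mathcal A=(A_D)$ of Borel sets put
$$|\mathcal A|=\sum_D\mu(A_D)\ell(D)^\beta,\qquad \mathcal A_t=\{D:t\in A_D\}.$$
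For $S\subset\mathbb R^k\times\Sigma$, let $c(S)$ be the infimum of $|\mathcal A|$ over families with $S\subset\bigcup A_D\times D$.

The function $c$ is finite and monotone. Enlarging the $A_D$ to open sets shows that $c(S)=\inf\{c(U):U\supset S\text{ open}\}$. We check that $S_i\uparrow S$ implies $c(S_i)\to c(S)$.

Choose covers $\mathcal A^i$ of $S_i$ with $|\mathcal A^i|\le c(S_i)+\eta2^{-i}$. Keeping only maximal cubes, we may assume that each $\mathcal A^i_t$ consists of disjoint cubes. Let $\mathcal V^i_t$ consist of the maximal cubes of $\mathcal A^1_t\cup\dots\cup\mathcal A^i_t$.

List the cubes of $\mathcal V^i_t$ and $\mathcal A^{i+1}_t$ with multiplicity, and delete one copy of each cube of $\mathcal V^{i+1}_t$. The remaining cubes cover $(S_i)_t$. Indeed, each point of that set lies in a cube from each family, and only one of these two nested cubes is deleted. Thus
$$|\mathcal V^{i+1}|+c(S_i)\le|\mathcal V^i|+|\mathcal A^{i+1}|,$$
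and induction gives $|\mathcal V^i|\le c(S_i)+\eta$. Every maximal cube of $\bigcup_i\mathcal A^i_t$ belongs to $\mathcal V^i_t$ for all large $i$. By Fatou's lemma, $c(S)\le\lim c(S_i)+\eta$.

So $c$ is a capacity. Choquet's theorem [Ke, 30.13] gives $c(E)=\sup\{c(K):K\subset E\text{ compact}\}$.

Fix such a $K$ and $\eta>0$. For a.e. $t$, the compact set $K_t$ has a finite cover by cubes with $\sum\ell(D)^\beta<\eta$. Assign to $t$ the first such cover in a fixed enumeration. This is a Borel choice, because the set of $t$ for which a given finite family covers $K_t$ is open. Assign the unit cube to the remaining null set of $t$. Then $c(K)\le\eta\|\mu\|$. Hence $c(E)=0$. ∎

Call an analytic set *$\beta$-tame* if, for some $M$, each of its sections meets at most $M2^{l\beta}$ dyadic cubes of side $2^{-l}$, for all $l\ge0$.

**Lemma 6.** *Let $\mu$ be Radon, $E$ analytic and $\beta>0$. There is a countable union $E'\subset E$ of $\beta$-tame sets such that $E'_t=E_t$ for a.e. $t$ with $\dim_PE_t<\beta$.*

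*Proof.* Replace $\mu$ by an equivalent finite measure. Write $E=\pi(P)$, where $P$ is Polish and $\pi=(\pi_1,\pi_2)$ is continuous. Let $(W_i)$ be a countable base of $P$.

Call a Borel set $\Omega\subset P$ *admissible* if each $\Omega\cap\pi_1^{-1}(t)$ is closed and $\pi(P\setminus\Omega)$ is a countable union of $\beta$-tame sets. The space $P$ is admissible, and countable intersections of admissible sets are admissible. So some admissible $\Omega$ minimises $\sum_i2^{-i}\mu(\pi_1(\Omega\cap W_i))$.

Let $A_{i,M}$ be the set of $t$ for which $(\pi(\Omega\cap W_i))_t$ is nonempty and satisfies the tameness bound with constant $M\in\mathbb N$. This set lies in the $\sigma$-algebra generated by the analytic sets. If it had a Borel subset $A$ of positive measure, then $\Omega\setminus(W_i\cap\pi_1^{-1}A)$ would be admissible with a smaller sum. Hence every $A_{i,M}$ is null.

Suppose that $t\in\pi_1(\Omega)$ and $\dim_PE_t<\beta$. Cover $E_t$ by countably many compact sets of upper box dimension less than $\beta$. By Baire's theorem, the $\pi_2$-preimage of one of them has nonempty relative interior in $\Omega\cap\pi_1^{-1}(t)$. Thus $t$ lies in some $A_{i,M}$. Therefore $E'=\pi(P\setminus\Omega)$ works. ∎

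## 4. Proof of Theorem 1

Part (a) of the next lemma is a form of the comparison between weighted and ordinary Hausdorff measures; compare [Fe, 2.10.24].

**Lemma 7.** *Let $\lambda_l$ be finite measures on $\mathbb R^d$, let $s>0$, and let $R_l\le1$ be a geometric sequence tending to $0$. Put $q_l(z)=R_l^{-s}\lambda_l(B(z,R_l))$.*

*(a) If $\sum\|\lambda_l\|<\infty$, then $\mathcal H^s\{\sum_lq_l=\infty\}=0$.*

*(b) If $\sup\|\lambda_l\|<\infty$, then $\dim_P\{\liminf_l q_l>0\}\le s$.*

*Proof.* (a) For a dyadic cube $Q$, let $w(Q)$ be the sum of $R_l^{-s}\lambda_l(\overline{3Q})$ over those $l$ with $R_l\le\ell(Q)<2R_l$. Then $\sum_Q w(Q)\ell(Q)^s<\infty$, while $\sum_{Q\ni z}w(Q)=\infty$ on the set in question. For each $v>0$ that set is therefore covered by
$$\mathcal C_v=\Big\{Q:\sum_{Q'\supsetneq Q}w(Q')<v\le\sum_{Q'\supseteq Q}w(Q')\Big\}.$$
We have
$$\int_0^\infty\sum_{Q\in\mathcal C_v}\ell(Q)^s\,dv=\sum_Qw(Q)\ell(Q)^s<\infty,$$
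so the integrand takes arbitrarily small values.

(b) A family of disjoint $R_l$-balls centred in $\{z:q_i(z)\ge1/j\text{ for all }i\ge j\}$ has $O(jR_l^{-s})$ members when $l\geq j$. So each of these countably many sets has upper box dimension at most $s$. ∎

The next lemma is a version for balls of one half of Lévy's conditional Borel–Cantelli lemma.

**Lemma 8.** *Let $\mu$ be finite with $\Theta^\alpha_\mu>0$ a.e., let the sets $F_l$ be measurable, and let $\rho_l\to0$. Then*
$$\sum_l\rho_l^{-\alpha}\mu(F_l\cap B(t,\rho_l))=\infty\quad\text{for a.e. }t\in\limsup F_l .$$

*Proof.* Otherwise the sum is at most some $M$ on a set $F\subset\limsup F_l$ of positive measure. Integrating over $F$ and using Tonelli's theorem gives
$$\int\sum_l1_{F_l}(u)\,\rho_l^{-\alpha}\mu(F\cap B(u,\rho_l))\,d\mu(u)\le M\mu(F).$$
By (3), the integrand is infinite at a.e. $u\in F$, a contradiction. ∎

**Common setup for (a) and (b).** By countable decomposition and (3), assume that $\mu$ is finite and $E\subset\mathbb R^k\times[0,1)^n$. Put $\delta_l=2^{-l}$ for $l\ge1$. Let $r_l=\delta_l$ if the first term attains the minimum defining $\Phi_\gamma$, and $r_l=\delta_l^{1/\gamma}$ otherwise. In both cases
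$$\delta_l^{\beta-n+\alpha/\gamma}\,r_l^n=r_l^{\Phi_\gamma}.$$
Given measurable sets $A_D$, define
$$\lambda_l=\delta_l^{\beta-n}\sum_{\ell(D)=\delta_l}\mu|_{A_D}\times\mathcal L^n|_{5D},\qquad\text{so that}\quad\|\lambda_l\|=5^n\sum_{\ell(D)=\delta_l}\mu(A_D)\delta_l^\beta .$$
Let $q_l$ be as in Lemma 7, with $R_l=2r_l$ and $s=\Phi_\gamma$.

Let $f$ be $\gamma$-Hölder with constant $L$. Put
$$\rho_l=\Big(\frac{\delta_l}{1+L}\Big)^{1/\gamma}\le r_l,\qquad F_l=\bigcup_{\ell(D)=\delta_l}\big(A_D\cap f^{-1}(D)\big).$$
If $|u-t|\le\rho_l$ and $f(u)\in D$ with $\ell(D)=\delta_l$, then $B(f(t),r_l)\subset5D$. Hence
$$\lambda_l\big(B(t,\rho_l)\times B(f(t),r_l)\big)\ge c_n\delta_l^{\beta-n}r_l^n\,\mu(F_l\cap B(t,\rho_l)).$$
Consequently, with $c>0$ independent of $l$ and $t$,
$$q_l(t,f(t))\ge c\,\rho_l^{-\alpha}\mu(F_l\cap B(t,\rho_l)).\tag{4}$$
Note that $q_l$ does not depend on $f$.

**Proof of (a).** If $\beta=0$, almost all sections are empty and we take $N=\emptyset$. Otherwise apply Lemma 5 with $\varepsilon=2^{-j}$ to obtain $(A_D^j)$, and put $A_D=\bigcup_jA^j_D$. Then $\sum\|\lambda_l\|<\infty$. By Lemma 7, the Borel set $N=\{\sum q_l=\infty\}$ is $\mathcal H^{\Phi_\gamma}$-null.

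For a.e. $t$ we have $\sum_D1_{A^j_D}(t)\ell(D)^\beta\to0$ as $j\to\infty$. For such $t$, each point of $E_t$ lies in arbitrarily small cubes $D$ with $t\in A_D$. So a.e. $t$ with $(t,f(t))\in E$ belongs to $\limsup F_l$. By Lemma 8 and (4), $(t,f(t))\in N$ for a.e. such $t$.

**Proof of (b).** It suffices to prove the bound with arbitrary $\alpha'>\alpha$ and $\beta'>\beta$ in place of $\alpha,\beta$, and then to intersect countably many of the resulting sets $N$. By (F2) we may therefore assume that $\Theta^\alpha_\mu>0$ and $\operatorname{Dim}E_t<\beta$ a.e.

For $\dim_H$, apply (a). For $\dim_P$, Lemma 6 lets us assume that $E$ is $\beta$-tame. Take $A_D=\{t:E_t\cap D\ne\emptyset\}$, an analytic set. Then $\sup\|\lambda_l\|<\infty$, so $N=\{\liminf q_l>0\}$ satisfies $\dim_PN\le\Phi_\gamma$. Each $F_l$ contains $F=\{t:(t,f(t))\in E\}$. By (3) and (4), $(t,f(t))\in N$ for a.e. $t\in F$.

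**Proof of (c).** Take a compact $X\subset\mathbb R^n$ with $\dim_PX=\beta$ carrying a probability measure $\sigma$ with $\sigma(B(x,r))\le Cr^\beta$. A suitable self-similar set will do, or a point if $\beta=0$.

If $\gamma=1$, take $E=\operatorname{spt}\mu\times X$. By Fubini's theorem, every $N$ as in the statement carries $\mu\times\sigma$. Hence $\dim_HN\ge\alpha+\beta$.

Now let $\gamma<h<1$. Let $W:\mathbb R^k\to\mathbb R^n$ be fractional Brownian motion of index $h$. Thus $W(t)-W(u)$ is centred Gaussian with covariance $|t-u|^{2h}I$, and $W$ is almost surely $\gamma$-Hölder on $\operatorname{spt}\mu$. Let $E^h$ and $\nu$ be the images of $\operatorname{spt}\mu\times X$ and $\mu\times\sigma$ under $(t,x)\mapsto(t,W(t)+x)$. Hölder maps extend to $\mathbb R^k$, so by Fubini's theorem $\nu$ vanishes on Borel $(\mu,\gamma)$-null sets.

The convolution of $\sigma$ with the law of $W(t)-W(u)$ gives mass $O(r^\beta)$ to every $r$-ball, and it has density $O(|t-u|^{-h(n-\beta)})$. Hence for $r\le1/2$,
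$$\mathbb E\,(\nu\times\nu)\{|z-z'|\le r\}\lesssim\iint_{|t-u|\le r}\min\{r^\beta,\ r^n|t-u|^{-h(n-\beta)}\}\,d\mu\,d\mu\lesssim r^{\Phi_h}\log\frac1r .$$
For the last step, the range $|t-u|\le r^{1/h}$ contributes $O(r^{\beta+\alpha/h})$. Each dyadic range $|t-u|\approx v\in[r^{1/h},r]$ contributes $O(r^nv^{\alpha-h(n-\beta)})$, which is largest at an endpoint.

Thus, almost surely, $\nu$ has finite $s$-energy for all $s<\Phi_h$, and every Borel set carrying $\nu$ has Hausdorff dimension at least $\Phi_h$. Fix such realisations for a sequence $h\downarrow\gamma$, and let $E$ be the union of the sets $E^h$. ∎

## 5. Proof of Theorem 2

Call a set *$L$-null* if it is $\mu$-null on all $L$-Lipschitz graphs. By partitioning the base and using (3), we may assume that $\mu$ is finite and $\mathcal H^\beta(E_t)$ is bounded. By (F3),
$$\nu(S)=\int\mathcal H^\beta((S\cap E)_t)\,d\mu(t)$$
defines a finite Borel measure. Put $s=\alpha+\beta$, $\kappa=a\,4^{-s}(1+L)^{-\alpha}$ and
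$$Z=\{z\in E:\limsup_{r\to0}r^{-s}\nu(B(z,r))<\kappa\}.$$

**Claim.** *Every Borel subset of $Z$ of positive $\nu$-measure contains an $L$-null Borel set of positive $\nu$-measure.*

Assume the claim. By exhaustion, $Z$ is the union of an $L$-null Borel set and a $\nu$-null Borel set. By Theorem 1(a), the latter is the union of an $L$-null Borel set and an $\mathcal H^s$-null set. Let $G_L$ be the union of the two $L$-null sets. For Borel $S\subset E\setminus G_L$, (F2) gives
$$\mathcal H^s(S)=\mathcal H^s(S\setminus Z)\le2^s\nu(S)/\kappa,$$
which is the theorem.

*Proof of the claim.* The given set contains a compact $K$ with $\nu(K)>0$ such that, for some $\kappa'<\kappa$ and $r_0>0$,
$$\nu(B(z,r))\le\kappa'r^s\qquad(z\in K,\ r<r_0).$$

For each $j$ and $t$ choose a finite cover $\mathcal U_j(t)$ of $K_t$ by open balls $U$ that meet $K_t$, have rational centres and rational radii $r_U<1/j$, and satisfy
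$$\sum_{U\in\mathcal U_j(t)}r_U^\beta\le\mathcal H^\beta(K_t)+1/j .$$
Taking the first such cover in a fixed enumeration makes the choice measurable in $t$. Put $\rho_U=r_U/(1+L)$ and
$$g_j(z)=\int\sum_{U\in\mathcal U_j(t)}\rho_U^{-\alpha}\,1_{B(t,\rho_U)\times2U}(z)\,d\mu(t).$$
Each cylinder $B(t,\rho_U)\times2U$ lies in a ball of radius $4r_U$ centred in $K$. Hence for large $j$,
$$\int g_j\,d\nu\le a\,\frac{\kappa'}{\kappa}\Big(\nu(K)+\frac{\|\mu\|}j\Big).$$

Komlós's theorem [Ko] says that every bounded sequence in $L^1(\nu)$ has a subsequence whose arithmetic means converge $\nu$-a.e. Let $h_m$ be such means for $(g_j)$. By Fatou's lemma, $\int_K\lim h_m\,d\nu<a\,\nu(K)$. So the Borel set
$$G=\{z\in K:\limsup_m h_m(z)<a\}$$
has positive $\nu$-measure.

Suppose that $G$ is not $L$-null. Then there are an $L$-Lipschitz map $f$, a Borel set $F$ with $\mu(F)>0$, and numbers $a'<a$ and $m_0$ such that
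$$(t,f(t))\in K\quad\text{and}\quad h_m(t,f(t))\le a'\qquad(t\in F,\ m\ge m_0).$$
For $t\in F$, let $U$ be the first ball of $\mathcal U_j(t)$ containing $f(t)$, and put $\rho_j(t)=\rho_U$. If $|u-t|\le\rho_j(t)$, then $f(u)\in2U$. Tonelli's theorem gives
$$\int_Fg_j(u,f(u))\,d\mu(u)\ge\int_F\frac{\mu(F\cap B(t,\rho_j(t)))}{\rho_j(t)^\alpha}\,d\mu(t).$$
By (3) and Fatou's lemma, the lower limit of the right side is at least $a\mu(F)$. Hence $\liminf_m\int_Fh_m(u,f(u))\,d\mu(u)\ge a\mu(F)$. This contradicts $h_m(u,f(u))\le a'$ on $F$. ∎

## 6. Proof of Theorem 3

### Sufficiency

Assume (A2), and put $\beta=\operatorname{ess\,sup}\operatorname{Dim}E_t$. Apply Theorem 1(b) on countably many pieces of $T$ of finite measure. This gives a Borel set $N$ such that $\operatorname{Dim}N\le\alpha+\beta$ and $E\setminus N$ is $\Gamma_\alpha$-null.

By (F5) and $\mathcal H^\alpha(\operatorname{proj}E)>0$, we have $\operatorname{Dim}E\ge\alpha+\beta$. If equality holds, take $G=\emptyset$. Otherwise (F4) gives a compact $K\subset E$ with $\operatorname{Dim}K=\alpha+\beta$, and we take $G=E\setminus(N\cup K)$. This proves (A1) for both dimensions.

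Assume (B3). Since $\mathcal H^\alpha\le\mathcal P^\alpha$, the measure $\mathcal H^\alpha|_T$ is $\sigma$-finite. By (F2) and (3), up to a null set $T$ splits into countably many Borel pieces on each of which this measure is finite and has $\Theta^\alpha$ bounded away from zero. Theorems 1(a) and 2 now give (B1) and (B2).

### Necessity

Suppose that (A2) or (B3) fails. One possibility is that $\mathcal H^\alpha|_T$ is not $\sigma$-finite, which is Case 1 below.

Otherwise we use (F2) and the upper density bound for sets of finite Hausdorff measure [Ma, 6.2]. They give a compact $A\subset T$ such that $\mu=\mathcal H^\alpha|_A$ is finite and nonzero, and
$$\mu(B(t,r))\le Cr^\alpha,\qquad\Theta^\tau_\mu(t)=0\qquad(t\in A,\ r>0).\tag{5}$$
Here we can take some $\tau>\alpha$ if (A2) fails (Case 2), and $\tau=\alpha$ if (B3) fails (Case 3). By (F1), $\tau<k$.

**Case 1: $\mathcal H^\alpha|_T$ is not $\sigma$-finite.** We use a perfect set argument of a kind going back to Davies and Dellacherie.

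Write $T=\pi(P)$ with $P$ Polish and $\pi$ a continuous bijection [Ke, 13.7]. Take a maximal disjoint family of compact sets $K\subset P$ with $0<\mathcal H^\alpha(\pi K)<\infty$. It is uncountable, since otherwise (F4) and inner regularity on $P$ would produce a further member.

For some $\varepsilon>0$, uncountably many members have Hausdorff content $\mathcal H^\alpha_\infty(\pi K)\ge\varepsilon$. After discarding countably many, they form a set $\mathcal K$ without isolated points in the Polish space of nonempty compact subsets of $P$.

Disjointness of two compact sets is an open condition. So we can choose open sets $\mathcal O_w$ in this space, indexed by finite binary words $w$, such that:

- $\mathcal O_w$ meets $\mathcal K$ and has diameter at most $2^{-|w|}$;
- the closures of $\mathcal O_{w0}$ and $\mathcal O_{w1}$ lie in $\mathcal O_w$;
- every member of $\mathcal O_{w0}$ is disjoint from every member of $\mathcal O_{w1}$.

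This defines a continuous family $(K_\omega)_{\omega\in\{0,1\}^{\mathbb N}}$ of pairwise disjoint compact sets. Hausdorff content is upper semicontinuous on compact sets, so $\mathcal H^\alpha_\infty(\pi K_\omega)\ge\varepsilon$. The set
$$E=\Big\{\Big(t,\sum_{i\geq1}\omega_i2^{-i}\Big):\omega\in\{0,1\}^{\mathbb N},\ t\in\pi K_\omega\Big\}$$
is compact, and each $E_t$ has at most one point.

If $G$ is $\Gamma_\alpha$-null, then each horizontal section of $E\setminus G$ at a height in $[0,1]$ has $\mathcal H^\alpha$-measure at least $\varepsilon$. By (1) with the factors exchanged, $\dim_H(E\setminus G)\ge\alpha+1$. So (A1) fails, and (B1) and (B2) fail with $\beta=1/2$.

For the other two cases we select scales at which $\mu$ is thin, in a locally constant way.

**Lemma 9.** *Assume (5) and let $\varepsilon_j>0$ for $j\ge1$. There are a compact $K\subset A$ with $\mu(K)>0$ and functions $l_j:K\to2\mathbb N$ such that, for $t,u\in K$:*

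1. *$l_j(u)=l_j(t)$ whenever $|u-t|\le2^{-l_j(t)}$;*
2. *$\mu(B(t,2^{-l_j(t)}))\le\varepsilon_j2^{-\tau l_j(t)}$;*
3. *$l_1\ge10$ and $l_{j+1}\ge(j+1)l_j$.*

*Proof.* At stage $j$ choose $\eta\in(0,1)$ with $1-(1-\eta)^{k+1}\le2^{-j-2}$. Call $B(t,r)$ *good* if
$$\mu(B(t,r))\le\varepsilon_j(\eta r/4)^\tau\quad\text{and}\quad\mu(B(t,(1-\eta)r))\ge(1-\eta)^{k+1}\mu(B(t,r)).$$

Almost every $t$ is the centre of arbitrarily small good balls. To see this, start with a small $r$ satisfying the first inequality. As long as the second fails, replace $r$ by $(1-\eta)r$. This preserves the first inequality, because $\tau<k+1$. If the process never stops, then $\Theta^k_\mu(t)=0$, which happens only on a null set.

By Vitali's theorem there are finitely many disjoint good balls, as small as we wish, whose concentric $(1-\eta)$-multiples cover $A$ up to measure $2^{-j-1}\mu(A)$. Let $K_j$ be the union of these shrunken balls, and let $K=A\cap\bigcap_jK_j$. Then $\mu(K)\ge\mu(A)/2$.

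If $t\in K$ lies in a chosen ball of radius $r$ from stage $j$, let $l_j(t)$ be the even integer with $\eta r/4<2^{-l_j(t)}\le\eta r$. Then $B(t,2^{-l_j(t)})$ lies in that ball, which gives properties 1 and 2. Property 3 holds if the balls at each stage are small enough. ∎

In each remaining case we define sets $S(t)\subset\mathbb N$, for $t\in K$, such that $S(t)\cap[1,m]$ is determined by those $l_j(t)$ that are at most $m$. By property 1,
$$|u-t|\le2^{-m}\ \Longrightarrow\ S(u)\cap[1,m]=S(t)\cap[1,m].\tag{6}$$
So for $\omega\in\{0,1\}^{\mathbb N}$ the function $f_\omega(t)=\sum_{i\in S(t)}\omega_i2^{-i}$ is Lipschitz on $K$, and it extends to a Lipschitz function on $\mathbb R^k$.

Let $E$ be the image of $K\times\{0,1\}^{\mathbb N}$ under the continuous map $(t,\omega)\mapsto(t,f_\omega(t))$. Let $\nu$ be the image of the product of $\mu|_K$ and the fair coin-tossing measure. Then $E$ is compact. By Fubini's theorem, $\nu(E\setminus G)=\mu(K)>0$ for every $\Gamma_\alpha$-null Borel set $G$.

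Put $d_m(t)=\#(S(t)\cap[1,m])$. The section $E_t$ is covered by $2^{d_m(t)}$ intervals of length $2^{-m}$. The condition $|f_\omega(u)-x|\le2^{-m}$ leaves at most four values for the part of the sum $f_\omega(u)$ with $i\le m$. Hence (6) gives
$$\nu(B(z,2^{-m}))\le4\cdot2^{-d_m(t)}\mu(B(t,2^{-m}))\qquad(z=(t,x)\in E).\tag{7}$$
From now on we suppress $t$ in $l_j(t)$ and $d_m(t)$.

**Case 2: $\tau>\alpha$.** Take $\varepsilon_j=1$, fix $0<\varepsilon<\min\{1,\tau,\tau/\alpha-1\}$, and put
$$S(t)=\mathbb N\setminus\bigcup_j\big(l_j,(1+\varepsilon)l_j\big].$$
The covers with $m=\lfloor(1+\varepsilon)l_j\rfloor$ show that $\dim_HE_t\le1/(1+\varepsilon)$.

Let $l_j\le m<l_{j+1}$. Property 3 gives $d_m\ge m-\varepsilon l_j-o(m)$. By (5) and property 2, $\mu(B(t,2^{-m}))\lesssim2^{-\max\{\alpha m,\tau l_j\}}$. Also
$$\max\{\alpha m,\tau l_j\}\ge(1-\varepsilon/\tau)\alpha m+\varepsilon l_j .$$
So (7) gives $\nu(B(z,2^{-m}))\le2^{-m(1+\alpha-\varepsilon\alpha/\tau-o(1))}$. By (F2), every $G$ satisfies
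$$\dim_H(E\setminus G)\ge\alpha+1-\frac{\varepsilon\alpha}\tau>\alpha+\frac1{1+\varepsilon}.$$
Thus (A1) fails.

**Case 3: $\tau=\alpha$.** Take $\varepsilon_j=2^{-2j-\alpha(8j+2)}$. The blocks $(l_j,l_j+8j+2]$ are disjoint by property 3. Outside the blocks, let $S(t)$ consist of the even numbers. In the $j$-th block, omit the first $4j$ integers and include the last $4j+2$.

Then $d_m-m/2$ equals $j-1$ at $m=l_j$, falls to $-j-1$ at $m=l_j+4j$, and rises to $j$ at the end of the block. It stays at least $j-1/2$ until the next block. The covers with $m=l_j+4j$ show that $\mathcal H^{1/2}(E_t)=0$ for all $t$.

Between blocks $j$ and $j+1$, (5) and (7) give $2^{m(\alpha+1/2)}\nu(B(z,2^{-m}))\lesssim2^{-j}$. Inside block $j$, (7) and property 2 bound the same quantity by
$$4\cdot2^{j+1}\cdot\varepsilon_j2^{\alpha(8j+2)}=8\cdot2^{-j}.$$
So $\nu$ has upper $(\alpha+1/2)$-density zero everywhere on $E$. By (F2), no set $E\setminus G$ has $\sigma$-finite $\mathcal H^{\alpha+1/2}$-measure. Thus (B1) and (B2) both fail. ∎

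## 7. Proof of Theorem 4

Embedding $\mathbb R$ in $\mathbb R^2$, we may assume $n=2$. For sets, $|\cdot|$ denotes Lebesgue measure. A $\delta$-tube is the $\delta$-neighbourhood of a unit segment.

**Theorem (Wang–Zahl [WZ, Theorem 1.2]).** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that the following holds for all sufficiently small $\delta$. Let $T_i$ be $\delta$-tubes in the unit ball of $\mathbb R^3$ with $\delta$-separated directions, and let $Y_i\subset T_i$ be measurable with $|Y_i|\ge\lambda|T_i|$. Then $|\bigcup Y_i|\ge\delta^\varepsilon\lambda^{C_\varepsilon}\sum|T_i|$.*

We deduce that extending subsets of positive measure to whole planes does not increase dimension. For hyperplanes this is known [FM, Fi]. The use of a projective map to link Kakeya and extension problems appears in [Kel, KM].

Fix $R\ge1$. Let $\mathcal F_R$ be the set of affine maps $f:B(0,R)\subset\mathbb R^k\to\mathbb R^2$ with $|f(0)|\le R$ and $\|Df\|\le R$.

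**Lemma 10.** *Let $\varepsilon>0$ and $\delta,\lambda\in(0,1/2)$. Let $U\subset\mathbb R^{k+2}$ be a union of $M$ dyadic $\delta$-cubes. Let $V$ be the union of the graphs of all $f\in\mathcal F_R$ with $|\{t:(t,f(t))\in U\}|\ge\lambda$. Then $V$ can be covered by $C\lambda^{-C}\delta^{-\varepsilon}M$ cubes of side $\delta$, where $C=C(k,R,\varepsilon)$.*

*Proof.* Write $X\succeq Y$ for $X\ge C^{-1}\lambda^CY$, with $C$ depending only on $k,R,\varepsilon$. The small constants $c_i>0$ below depend on the same parameters.

Fix $t_0\in B(0,R)$, and let $f_1,\dots,f_p$ be maps as in the statement whose values at $t_0$ are $\delta$-separated. It suffices to show that $\delta^kM\succeq\delta^\varepsilon p$. Indeed, the maps are $R$-Lipschitz, so the lemma then follows by letting $t_0$ run over a $\delta$-net.

Let $U'$ be the $\delta$-neighbourhood of $U$. Let $\Lambda=[c_1\lambda,2R]$, where $c_1$ is so small that $|B(t_0,c_1\lambda)|\le\lambda/2$. For $v\in S^{k-1}$ put
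$$F_i^v=\{\xi\in\Lambda:(t_0+\xi v,f_i(t_0+\xi v))\in U\},\qquad U^v=\{(\xi,y)\in\Lambda\times\mathbb R^2:(t_0+\xi v,y)\in U'\}.$$
Polar coordinates give $\int|F_i^v|\,dv\gtrsim\lambda$ and
$$\delta^{k+2}M\gtrsim|U'|\succeq\int|U^v|\,dv.\tag{8}$$
Since $|F_i^v|\le2R$, the sets $I(v)=\{i:|F^v_i|\ge c_2\lambda\}$ satisfy
$$\int\#I(v)\,dv\succeq p.\tag{9}$$

Fix $v$, and let $\Psi(\xi,y)=c_3\lambda\,(1/\xi,\ y/\xi)$. Its Jacobian on $\Lambda\times\mathbb R^2$ is $O(\lambda^{-1})$. If $c_3$ is small, $\Psi$ maps the segment $\{(\xi,f_i(t_0)+\xi\,Df_i\,v):\xi\in\Lambda\}$ to a segment in $B(0,1/4)$ with direction $(1,f_i(t_0))$.

Put $\delta'=c_4\lambda\delta$. For small $c_4$, these directions are $\delta'$-separated, and $\delta'$ is small enough for the Wang–Zahl theorem. Let $T_i$ be a $\delta'$-tube in the unit ball whose axis contains the $i$-th image segment.

For $\xi\in F_i^v$, the set $U^v$ contains the open vertical disc of radius $\delta$ about the corresponding point of the original segment. So $\Psi(U^v)$ contains the open vertical disc of radius $\delta'$ about the image point. For $i\in I(v)$, the first coordinates of these image points form a set of measure $\gtrsim\lambda^2$. Hence $Y_i=T_i\cap\Psi(U^v)$ satisfies $|Y_i|\gtrsim\lambda^2|T_i|$.

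The Wang–Zahl theorem now gives
$$|U^v|\succeq|\Psi(U^v)|\succeq\delta^{2+\varepsilon}\,\#I(v).$$
Integrating in $v$ and using (8) and (9) gives $\delta^kM\succeq\delta^\varepsilon p$. ∎

**Lemma 11.** *Let $E$ be the union of a family of graphs of affine maps $\mathbb R^k\to\mathbb R^2$. If a Borel set $N$ meets each of these graphs in positive $k$-dimensional measure, then $\operatorname{Dim}E\le\operatorname{Dim}N$.*

*Proof.* By countable stability, it suffices to fix $R$ and bound the dimension of the union of the graphs of those $f\in\mathcal F_R$ that meet $N$ in positive measure. Let $s>\operatorname{Dim}N$ and $\varepsilon>0$.

For $\dim_H$, we have $N\subset\limsup U_l$, where $U_l$ is a union of at most $2^{ls}$ dyadic cubes of side $2^{-l}$. By the Borel–Cantelli lemma, each $f$ satisfies $|\{t:(t,f(t))\in U_l\}|\ge l^{-2}$ for infinitely many $l$. So its graph lies in $\limsup V_l$, where $V_l$ comes from Lemma 10 with $\lambda=l^{-2}$. This limsup has Hausdorff dimension at most $s+\varepsilon$.

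For $\dim_P$, cover $N$ by countably many compact sets $N_i$ of upper box dimension less than $s$. Each $f$ satisfies $|\{t:(t,f(t))\in N_i\}|\ge1/m$ for some $i$ and some integer $m\ge3$. Fix $i$ and $m$, and apply Lemma 10 at every dyadic scale. The union of the corresponding graphs then has upper box dimension at most $s+\varepsilon$. ∎

*Proof of Theorem 4.* Let $\beta>0$, and suppose that $\{t:\operatorname{Dim}E_t<\beta\}$ is not Lebesgue null. Then there is an analytic set $E'\subset E$ with $\operatorname{Dim}E'_t\le\beta$ for all $t$, and with $E'_t=E_t$ for a non-null set of $t$. For $\dim_H$, use (F3) and restrict $E$ to a suitable compact base. For $\dim_P$, use Lemma 6.

Apply Theorem 1(b) to $E'$, with Lebesgue measure and $\gamma=1$. It gives a Borel set $N$ with $\operatorname{Dim}N\le k+\beta$ that meets every plane of the family in positive measure. By Lemma 11, $\operatorname{Dim}E\le k+\beta$.

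Hence $\operatorname{Dim}E_t\ge\operatorname{Dim}E-k$ for a.e. $t$. The reverse inequality is (F5). ∎
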